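\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Singularities of constrained curvature flows]{Finite-time singularities of constrained \\ curvature flows of embedded curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Mayer's conjecture that an embedded closed curve can develop a singularity in finite time under the area-preserving curve shortening flow. This happens for an open set of initial curves, on every Riemannian surface, and for the length-preserving flow as well. We also show that the curvature can blow up while the curve is still embedded, so Grayson's theorem fails for these flows even in the absence of self-intersections. In the area-preserving case this singularity is of type II and is modelled on the grim reaper. The examples show that the constant $-\pi$ in Dittberner's criterion for long time existence is optimal. The construction also gives embedded solutions of the volume-preserving mean curvature flow, in every dimension, which have a grim reaper cylinder as a blow-up limit.
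\end{abstract}

\keywords{Constrained curvature flow; area-preserving; length-preserving; embedded curves; type II singularity}
\subjclass[2020]{53E10, 35K93, 35B44}
\maketitle

\section{Introduction and statement of main results}

Let $(\cM,g)$ be a Riemannian surface, and let $\gamma_0:\mathbb S^1\to\cM$ be a smooth simple closed curve bounding a disc. We deform it by the \emph{constrained curvature flow}
\begin{equation}\label{ccf}
\partial_t\gamma=\big(h(t)-\kappa\big)N,\qquad
h(t)=\frac{\int_{\mathbb S^1}\kappa^{1+\alpha}\,ds}{\int_{\mathbb S^1}\kappa^{\alpha}\,ds},\qquad \gamma(\cdot,0)=\gamma_0 .
\end{equation}
Here $N$ is the outward unit normal and $\kappa$ is the geodesic curvature, positive on small circles. The choice $\alpha=0$ fixes the enclosed area and gives Gage's area-preserving curve shortening flow ({\sc ap-csf}). The choice $\alpha=1$ fixes the length ({\sc lp-cf}). We write $\gamma_t=\gamma(\cdot,t)$, and $[0,\cT)$ for the maximal interval on which the solution is a smooth immersion.

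Without the global term, Grayson's theorem \cite{Gr87,Gr89} says that an embedded curve stays embedded, and that its curvature blows up only if it shrinks to a point. The constraint forbids shrinking to a point, so one may ask whether embedded curves flow forever. Convex curves do, both in the plane \cite{Ga} and on pinched Hadamard surfaces \cite{AC}. On the basis of a numerical experiment, Mayer \cite{Ma} conjectured that some embedded plane curves do not. In his experiment the curve crosses itself before it becomes singular. This leaves room for a weaker form of Grayson's theorem, namely that a solution is smooth for as long as it is embedded.

We prove Mayer's conjecture, and we show that the weaker form is false too. The initial curves can be chosen so that, for a prescribed $\varepsilon>0$,
\begin{equation}\label{ltc}
\int_J\kappa\,ds>-\pi-\varepsilon\qquad\text{for every arc } J\subset\mathbb S^1 .
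\end{equation}

\begin{thm}\label{main}
Let $U$ be a non-empty open subset of any Riemannian surface, let $\alpha\in\{0,1\}$ and $\varepsilon>0$. There is a smooth embedded closed curve $\gamma_0$ in $U$, satisfying \eqref{ltc}, for which the solution of \eqref{ccf} has the following properties:
\begin{enumerate}
\item $\cT<\infty$.
\item $\gamma_t$ is embedded for every $t\in[0,\cT)$.
\item On $\mathbb S^1\times[0,\cT)$ the curvature is bounded above and unbounded below.
\item For the {\sc ap-csf}, the function $(\cT-t)\kappa^2$ is unbounded, and a sequence of parabolic rescalings of the solution converges smoothly to the grim reaper.
\end{enumerate}
\end{thm}

The curve in Theorem \ref{main} is found by a threshold argument. Blow-up itself is a stable phenomenon:

\begin{thm}[Mayer's conjecture]\label{open}
Let $U$, $\alpha$ and $\varepsilon$ be as above. There is a non-empty $C^2$-open set of smooth embedded closed curves in $U$, all satisfying \eqref{ltc}, whose curvature under \eqref{ccf} blows up in finite time.
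\end{thm}

The proofs tolerate a small drift term in the equation, and so they apply to hypersurfaces of revolution.

\begin{thm}\label{high}
For every $n\ge2$ there is a smooth embedding of $\mathbb S^1\times\mathbb S^{n-1}$ in $\R^{n+1}$ with the following properties. Its volume-preserving mean curvature flow has a finite maximal time $\cT$ and is embedded on $[0,\cT)$. A sequence of parabolic rescalings of this flow converges smoothly to the product of the grim reaper with $\R^{n-1}$.
\end{thm}

Convergence of rescalings is meant in the sense of pointed immersions. We do not determine the blow-up rate, nor the profile of the singularity for the {\sc lp-cf}.

\smallskip

Some of our estimates resemble the method by which Albert-Nicl\`os and Cabezas-Rivas \cite[\S\S6--7]{AC} handle \eqref{ccf} in variable curvature, which builds on \cite{Ts,CM}. It has two ingredients. First, the global term is treated as a non-negative forcing, so that a fixed barrier remains valid for a time independent of the curvature of the solution. Second, $\kappa$ is compared with a function of the position and the normal. In variable curvature that function satisfies no clean equation, but the additional terms can be estimated. In \cite{AC} these ingredients exclude singularities of convex curves.

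Our curvature bound is on one side only, and applies to non-convex curves. For any fixed smooth function $F$ of the position and the tangent direction, the inequality $\kappa<F$ persists up to a small error for a definite time, however negative $\kappa$ becomes (Proposition \ref{upper}). Our initial curves have a long thin slit, whose two walls are nearly flat and nearly touch at a neck. The forcing pushes the walls together, while the curvature drives the tip of the slit towards the neck. If the tip starts well behind the neck, it is trapped and a singularity forms. If it starts well beyond the neck, the curve stays smooth and embedded. The one-sided bound shows that a first self-contact always persists under perturbation of the initial curve. Hence the borderline solution has no self-contact, and it must become singular instead.

\subsection*{Main results in the perspective of the literature}

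Gage \cite{Ga} introduced the {\sc ap-csf}, proved that convex plane curves converge to circles, and suggested that a curve with a narrow gap can lose embeddedness. Mayer and Simonett \cite{MS} proved that this happens. Escher and Ito \cite{EI} obtained finite-time blow-up for immersed curves under conditions on the rotation index and the signed area, and Miura \cite{Mi} settled the case of zero area. No embedded curve meets these conditions. We know of no earlier proof of Mayer's conjecture, and of no earlier example that becomes singular while embedded.

On the positive side, Dittberner \cite{Di} proved that an embedded plane curve with $\int_J\kappa\,ds\ge-\pi$ on every arc stays embedded and converges to a circle under the {\sc ap-csf}. Her paper shows that the constant $-\pi$ is sharp for the preservation of embeddedness. By Theorems \ref{main} and \ref{open}, it is also sharp for long time existence. Star-shaped plane curves were treated in \cite{GZZ}. The same two theorems show that the convexity assumption in \cite{AC} cannot be dropped on any surface.

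\smallskip

Huisken \cite{Hu} proved that convex hypersurfaces converge to spheres under the volume-preserving mean curvature flow. For the unconstrained flow of closed embedded surfaces in $\R^3$, Bamler and Kleiner \cite{BK} proved that blow-up limits have multiplicity one. This excludes the grim reaper cylinder, whose blow-down is a double plane. Theorem \ref{high} shows that their theorem has no analogue under a volume constraint. The idea of finding a degenerate singularity at the threshold between two stable behaviours is borrowed from the construction of degenerate neckpinches by Altschuler, Angenent and Giga \cite{AAG}.

\subsection*{Organization of the paper}
Section \ref{basic} reduces the three theorems to one flow in an almost flat disc and collects its evolution equations. The initial curves are constructed in Section \ref{curves}. Section \ref{control} contains the estimates for the curvature and the tangent angle. In Section \ref{tip} we follow the tip of the slit and prove Theorem \ref{open}. Section \ref{contact} studies the first self-contact and proves Theorem \ref{main} (1)--(3). Section \ref{profile} identifies the blow-up limit and completes the proofs of Theorems \ref{main} and \ref{high}.

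\section{Basic properties of the flow}\label{basic}

Let $D$ be the closed disc of radius $12$ about the origin of the $(x,y)$-plane. We give it a metric $g=e^{2f}(dx^2+dy^2)$ and a weight $e^{\omega}$, where $f$ and $\omega$ are smooth and
\begin{equation}\label{small}
\|f\|_{C^3(D)}+\|\omega\|_{C^3(D)}\le\delta\le10^{-3}.
\end{equation}
We study the flow
\begin{equation}\label{flow}
\partial_t\gamma=(h-H)N,\qquad H=\kappa+d\omega(N),\qquad
h=\frac{\int H^{1+\alpha}e^\omega ds}{\int H^{\alpha}e^\omega ds},
\end{equation}
in the following two situations. In both, $\delta$ can be taken as small as we wish.

\smallskip
\noindent\emph{Surfaces.} Take $\omega=0$, choose isothermal coordinates around a point of $U$, and multiply the metric by a large constant. This rescaling changes the solutions of \eqref{ccf} only by a linear change of time, and it leaves \eqref{ltc} unchanged.

\smallskip
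\noindent\emph{Hypersurfaces of revolution.} Take $f=0$, $\alpha=0$ and $\omega=(n-1)\log(1+y/R)$ with $R$ large. The hypersurface $\{(x,(R+y)v):(x,y)\in\gamma_t,\ v\in\mathbb S^{n-1}\}$ has mean curvature $H$. It moves by the volume-preserving mean curvature flow exactly when $\gamma$ solves \eqref{flow}. It is embedded if and only if $\gamma_t$ is, and its principal curvatures other than $\kappa$ are bounded by $2/R$.

\smallskip
Curves are parametrized by $p\in\R$ with period $1$, and initial curves are oriented counterclockwise. Let $\theta$ be a continuous choice of the Euclidean tangent angle. Then $\theta(p+1,t)=\theta(p,t)+2\pi$, and the unit tangent and normal are
\[
T=e^{-f}(\cos\theta,\sin\theta),\qquad N=e^{-f}(\sin\theta,-\cos\theta).
\]
If $k$ is the Euclidean curvature and $s$ is the $g$-arclength, then
\begin{equation}\label{conf}
\kappa=e^{-f}k+df(N),\qquad \theta_s=\kappa-df(N).
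\end{equation}
We write $K$ for the Gauss curvature of $g$ and put $\Box=\partial_t-\partial_s^2-\omega_s\partial_s$.

\begin{lemma}[Evolution equations]\label{evol}
The following hold under \eqref{flow}.
\begin{enumerate}
\item[(a)] $\Box\Phi=(h-d\omega(N))\,d\Phi(N)-\nabla^2\Phi(T,T)-\omega_s\Phi_s$ for every smooth $\Phi:D\to\R$.
\item[(b)] $\Box\theta=\nabla^2(f+\omega)(T,N)+(h-d\omega(N))f_s+\omega_s\,df(N)$.
\item[(c)] $\Box\kappa=(H-h)(\kappa^2+K)+\kappa\,\omega_{ss}+\big(\nabla^2\omega(T,N)\big)_s$.
\item[(d)] The weighted length $\int e^\omega ds$ is non-increasing. If $\alpha=0$, the weighted enclosed area is constant.
\item[(e)] Where the curve is a graph $y=u(x,t)$, we have, with $W=(1+u_x^2)^{1/2}$,
\[
u_t=e^{-2f}\Big(\frac{u_{xx}}{W^2}+u_x(f+\omega)_x-(f+\omega)_y\Big)\mp e^{-f}Wh .
\]
The sign is $-$ if $N$ points downwards, and $+$ if it points upwards.
\end{enumerate}
\end{lemma}

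\begin{proof}
We use $\nabla_TT=-\kappa N$, $\nabla_TN=\kappa T$ and $\nabla_tT=-H_sN$. Part (a) follows from $\Phi_{ss}=\nabla^2\Phi(T,T)-\kappa\,d\Phi(N)$. For (b), subtract using
\begin{gather*}
\theta_t=H_s+(h-H)f_s,\qquad H_s=\kappa_s+\nabla^2\omega(T,N)+\kappa\omega_s,\\
\theta_{ss}=\kappa_s-\nabla^2f(T,N)-\kappa f_s .
\end{gather*}
Part (c) follows from $\kappa_t=H_{ss}+(H-h)(\kappa^2+K)$. The weighted length has derivative $\int H(h-H)e^\omega ds$. This equals $-\int(H-h)^2e^\omega ds$ if $\alpha=0$, and it vanishes if $\alpha=1$. The weighted area has derivative $\int(h-H)e^\omega ds$. Finally, (e) follows from $u_t=\mp e^{-f}W(h-H)$ and \eqref{conf}.
\end{proof}

From now on we set
\[
a=10^{-3},\qquad h_0=\pi/100 .
\]
Whenever $h\ge h_0$, Lemma \ref{evol} and the chain rule give
\begin{equation}\label{box}
\begin{gathered}
|\Box\Phi(\gamma)|\le C_\Phi h,\qquad |\Box\theta|\le Ch,\qquad |\Box\kappa|\le Ch(1+|\kappa|^3),\\
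|\Box F(\gamma,\theta)|\le C_F\,h(1+\kappa^2),
\end{gathered}
\end{equation}
for smooth functions $\Phi$ on $D$ and $F$ on $D\times\R/2\pi\Z$. No derivative of $\kappa$ appears in these bounds.

We also use the following standard facts; see \cite{Ga,Hu,ES,Mc}, and \cite[\S3]{AC} for variable curvature.

\begin{prop}\label{standard}
Let $\gamma_0$ be a smooth closed immersed curve in the interior of $D$ with $\int He^\omega ds>0$.
\begin{enumerate}
\item[(a)] The flow \eqref{flow} has a unique maximal solution. If it exists on $[0,t']$, then so do the solutions with initial data $C^\infty$-close to $\gamma_0$, and they are $C^2$-close to it on $[0,t']$.
\item[(b)] Suppose that the curves stay in a compact subset of the interior of $D$. If $Q\ge1$ and $|\kappa|,|h|\le Q$ on $[t-Q^{-2},t]$, then $|\partial_s^j\kappa|\le C_jQ^{j+1}$ at time $t$. If moreover $\cT<\infty$ and $\int He^\omega ds$ has a positive lower bound, then $\kappa$ is unbounded.
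\end{enumerate}
\end{prop}

\section{Geometric properties of the initial curves}\label{curves}

\subsection{The model curves}
Fix a smooth non-increasing function $\zeta$ which equals $1$ on $[0,\frac12]$ and $0$ on $[\frac34,\infty)$. Put $E(v)=(2v-v^2)^{1/2}$, and define $\beta:[0,\infty)\to[0,1]$ by
\[
\beta(0)=0,\qquad \beta'=c\,\zeta E'\ \text{ on }(0,1),\qquad \beta=1\ \text{ on }[1,\infty).
\]
The normalizing constant $c$ lies in $[1,2/\sqrt3]$. Since $-E''=E^{-3}\ge\max\{E',(E')^3\}$ on $(0,1)$, we have
\begin{equation}\label{beta}
-\beta''\ge\beta'\ge1-\beta,\qquad -\beta''\ge\tfrac34(\beta')^3 .
\end{equation}

For $\sigma\in[-1,1]$ and $w\in(0,a]$, set $P(x)=w+ax^2$ and $r=P(\sigma)\le2a$. The \emph{slit} is the arc formed by the two graphs
\[
y=\pm u(x),\qquad u(x)=P(x)\,\beta\Big(\frac{x-\sigma}{r}\Big),\qquad \sigma\le x\le3 .
\]
It is smooth at $(\sigma,0)$, because $u^2$ extends smoothly across $x=\sigma$ with non-zero derivative.

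To close it up, fix a smooth embedded arc in $[-3,6]\times[0,4]$, of length at most $30$ and with $k\ge0$, as follows. It starts at $(3,9a)$ as the continuation of the parabola $y=ax^2$, turns counterclockwise, runs to the left along a horizontal segment, and ends at $(-3,0)$ along a vertical segment. It avoids the set $\{|x|<3,\ y<1\}$. Translate this arc upwards by $w$, and add its mirror image in the $x$-axis. Join the two by a vertical segment on $x=-3$, and call the result the \emph{outer arc}.

The slit and the outer arc form a smooth embedded closed curve $\gamma^{\sigma,w}$. It has Euclidean length less than $70$, lies in the open disc of radius $10$, and depends smoothly on $(\sigma,w)$. For $\sigma=1$ this family extends smoothly, as a family of embedded curves, to $w=0$.

The counterclockwise orientation runs leftwards along the lower graph and rightwards along the upper one. We normalize $\theta$ so that on one lift of the slit
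\[
\theta=\pi-\arctan u'\ \text{ on the lower graph},\qquad \theta=\arctan u'\ \text{ on the upper graph}.
\]
Along the following lift of the outer arc, $\theta$ increases from $\arctan 6a$ to $3\pi-\arctan6a$.

\begin{lemma}\label{slit}
On the slit we have $0\le u\le w+ax^2$, $u'\ge2ax$ and $k\le2a$. Moreover, $k\le-1$ wherever $u'\ge1$.
\end{lemma}

\begin{proof}
For $x\ge\sigma+r$ we have $u=P$, and there is nothing to prove. On $[\sigma,\sigma+r]$ we have $|P'|\le3a$ and $\frac12\le P/r\le2$. By \eqref{beta},
\begin{align*}
u'&=P'-P'(1-\beta)+\frac Pr\beta'\ge P',\\
u''&=2a\beta+\frac1r\Big(2P'\beta'+\frac Pr\beta''\Big)\le2a-\frac{|\beta''|}{4r}.
\end{align*}
On both graphs $k=u''/W^3$, so $k\le2a$. Suppose that $u'\ge1$. From $u'\le3a+2\beta'$ we get $\beta'\ge u'/3$, and hence $|\beta''|\ge(u')^3/36$. Since $W^3\le3(u')^3$, it follows that $k\le2a-1/(432r)<-1$.
\end{proof}

\begin{lemma}[The comparison function]\label{Flemma}
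There is a smooth function $F\ge-1$ on $D\times\R/2\pi\Z$ such that $\max\{k,-1\}+a\le F(\gamma,\theta)$ along every curve $\gamma^{\sigma,w}$, and
\begin{equation}\label{F}
F\le4a\quad\text{if }\theta\in\pi\Z,\qquad\qquad F\le-\tfrac12\quad\text{if }\theta=\tfrac\pi2\text{ and }x\le2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $k^*$ be the smallest upper semicontinuous function on $D\times\R/2\pi\Z$ which is at least $-1$ everywhere and at least $k$ along all the model curves. It is bounded. The outer arcs consist of translates of two fixed arcs and a vertical segment. They have $k=0$ at their horizontal tangents, and $\theta\equiv\pi/2$ modulo $2\pi$ only where $x>3$. By Lemma \ref{slit}, therefore, $k^*\le2a$ and $k^*=-1$, respectively, on the two compact sets in \eqref{F}. Write $k^*$ as a decreasing limit of smooth functions $F_j$. By compactness, $F=F_j+a$ has the required properties for large $j$.
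\end{proof}

\subsection{Admissible curves}
Fix a smooth non-decreasing function $m$ such that $m(x)=\arctan2ax$ for $x\le2$, and $m(x)\le\arctan(2a\min\{x,3\})$ for all $x$. Note that $|m|\le0.03$ on $D$.

The remaining parameters are chosen in this order: first $\delta$, then $f$ and $\omega$, then a small number $\tau_0>0$, and finally $w\in(0,\tau_0/16]$. Each of $\delta$, $\tau_0$ and $w$ is taken small in terms of the previous choices. We put
\[
\ell=\sqrt{\tau_0}.
\]
The letter $C$ denotes constants which depend only on fixed functions such as $F$ and $m$. They do not depend on $\delta$, $\tau_0$, $w$ or the solution.

A \emph{tip} of a curve is a point of $\mathbb S^1$ at which $\theta\in\frac\pi2+2\pi\Z$ and $x\le2$. A smooth embedded closed curve is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(A0)] It lies in the open disc of radius $10$, and $\int e^\omega ds<100$.
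\item[(A1)] $\kappa<F(\gamma,\theta)$.
\item[(A2)] No pair $p\le q$ of real parameters satisfies any of the three conditions
\begin{align*}
&\theta(p)\ge\tfrac\pi4&&\text{and}\quad\theta(q)\le m(x(q))-\tau_0,\\
&\theta(p)\ge\pi-m(x(p))+\tau_0&&\text{and}\quad\theta(q)\le\tfrac{3\pi}4,\\
&\theta(p)\ge\tfrac{8\pi}5&&\text{and}\quad\theta(q)\le\tfrac{7\pi}5 .
\end{align*}
\item[(A3)] It has exactly one tip, whose abscissa lies in $(-\ell,2)$. The two arcs leaving the tip lie in $\{|y|<2w+ax^2\}$ until they first meet the line $x=2$.
\end{enumerate}

\begin{lemma}\label{adm}
Let $\varepsilon>0$, and let $\delta$ and $\tau_0$ be small. For every $\sigma\in[-\ell/2,1]$, all smooth curves sufficiently $C^2$-close to $\gamma^{\sigma,w}$ are admissible and satisfy \eqref{ltc}.
\end{lemma}

\begin{proof}
Consider first $\gamma^{\sigma,w}$ itself. Conditions (A0) and (A3) hold by construction. By \eqref{conf} we have $\kappa\le\max\{k,-1\}+C\delta$, which gives (A1).

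By Lemma \ref{slit}, on the normalized lift of the slit we have $m(x)\le\theta\le\frac\pi2$ on the upper graph and $\frac\pi2\le\theta\le\pi-m(x)$ on the lower one. Since $\theta$ is non-decreasing along the outer arc, (A2) follows. For the same reason, $\theta(q)-\theta(p)\ge-\pi-2a\ell$ whenever $p\le q$. Thus \eqref{conf} gives $\int_J\kappa\,ds\ge-\pi-2a\ell-C\delta$, and \eqref{ltc} holds.

Conditions (A0)--(A2) and \eqref{ltc} are open in $C^2$. Condition (A3) is also stable, because $\theta_s\ne0$ at the tip and all other points with $\theta\in\frac\pi2+2\pi\Z$ have $x>3$.
\end{proof}

\section{Curvature and angle control under constrained flows}\label{control}

Hereafter $\gamma$ is a solution of \eqref{flow} with admissible initial curve. It is not assumed to remain embedded. For $\alpha=1$ we have no upper bound on $h$, so we measure time by
\[
\tau(t)=\int_0^th(t')\,dt' .
\]
Let $I$ be the set of $t\in[0,\cT)$ such that $\tau\le\tau_0$ on $[0,t]$. We say that the solution \emph{survives} if $\tau(t)=\tau_0$ for some $t<\cT$.

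\subsection{A one-sided curvature bound}

\begin{prop}\label{upper}
For $t\in I$, the curve $\gamma_t$ lies in the open disc of radius $11$, and
\begin{equation}\label{kF}
\kappa<F(\gamma,\theta)+C\tau,\qquad \frac{3\pi}2\le\int He^\omega ds\le3\pi,\qquad h\ge\frac32h_0 .
\end{equation}
\end{prop}

\begin{proof}
Put $\Lambda=\max F+1$. We first show that the last two estimates hold at any time at which $\gamma_t\subset D$ and $\kappa\le\Lambda$, provided that the weighted length is less than $100$. By \eqref{conf}, $|\int\kappa\,ds-2\pi|\le C\delta$. In particular $\int\kappa\,ds>0$, so
\[
\int|\kappa|\,ds\le2\int\max\{\kappa,0\}\,ds\le C .
\]
Hence $|\int He^\omega ds-2\pi|\le C\delta\le\pi/2$. We also have $h\ge\int He^\omega ds\big/\int e^\omega ds$; for $\alpha=1$ this is the Cauchy--Schwarz inequality. Therefore $h\ge\frac32h_0$. By (A0) and (A1), this applies at $t=0$.

Now consider an initial subinterval of $I$ on which $h\ge h_0$ and the curves lie in the closed disc of radius $11$. On it the weighted length is less than $100$, by Lemma \ref{evol} (d). By \eqref{box} and the maximum principle, $x^2+y^2\le100+C\tau_0<121$.

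Let $C_1$ be a large constant, and take $\tau_0\le1/C_1$. Suppose that $\kappa-F-C_1\tau$ reaches zero for a first time. At that point $\Box(\kappa-F)\ge C_1h$. But there $-1\le\kappa\le\Lambda$, so \eqref{box} gives $\Box(\kappa-F)\le Ch$, with $C$ independent of $C_1$. This is impossible if $C_1>C$. Hence $\kappa<F+C_1\tau\le\Lambda$, and the first paragraph gives $h\ge\frac32h_0$.

Both assumptions on the subinterval have been strictly improved. By continuity, the estimates hold on all of $I$.
\end{proof}

Together with Proposition \ref{standard} (b), this yields:

\begin{cor}\label{blow}
If the solution does not survive, then $I=[0,\cT)$ and $\cT\le\tau_0/h_0$, and $\kappa$ is bounded above and unbounded below.
\end{cor}

\subsection{Bounds on the backward turning}
The next lemma is an elementary statement of Sturm type.

\begin{lemma}\label{sturm}
Let $X,Y$ be smooth functions on $\R\times I$ with $\Box X<0$ and $\Box Y<0$, which are never both non-negative at the same point. Assume that $X\to-\infty$ as $p\to-\infty$ and $Y\to-\infty$ as $p\to+\infty$, locally uniformly in $t$. If at $t=0$ there is no pair $p\le q$ with $X(p)\ge0$ and $Y(q)\ge0$, then there is no such pair at any time.
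\end{lemma}

\begin{proof}
Otherwise, by compactness, there is a first time $t_1>0$ with such a pair $p\le q$. Let $p'$ be a maximum point of $X(\cdot,t_1)$ on $(-\infty,q]$. Then $X(p')\ge0$, so $p'<q$. Let $q'$ be a maximum point of $Y(\cdot,t_1)$ on $[p',\infty)$. Then $Y(q')\ge0$, so $q'>p'$.

Both maxima are interior, and hence $X_t(p',t_1)<0$ and $Y_t(q',t_1)<0$. Thus $X(p',t)>0$ and $Y(q',t)>0$ for $t$ slightly less than $t_1$. This contradicts the choice of $t_1$.
\end{proof}

\begin{prop}\label{angle}
There is a number $\eta=C\tau_0\le\frac1{10}$ such that, for all $t\in I$ and $p\le q$:
\begin{enumerate}
\item[(a)] if $\theta(p)\ge\frac\pi3$, then $\theta(q)>m(x(q))-\eta$;
\item[(b)] if $\theta(q)\le\frac{2\pi}3$, then $\theta(p)<\pi-m(x(p))+\eta$;
\item[(c)] if $\theta(p)\ge\frac{5\pi}3$, then $\theta(q)>\frac{4\pi}3$;
\item[(d)] $\theta(p)-\theta(q)<\frac{5\pi}3$.
\end{enumerate}
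\end{prop}

\begin{proof}
Consider the three pairs of functions
\begin{gather*}
\big(\theta-\tfrac\pi4,\ m(x)-\tau_0-\theta\big),\qquad
\big(\theta-\pi+m(x)-\tau_0,\ \tfrac{3\pi}4-\theta\big),\\
\big(\theta-\tfrac{8\pi}5,\ \tfrac{7\pi}5-\theta\big).
\end{gather*}
Subtract $C\tau$ from each function. For $C$ large, \eqref{box} and (A2) show that each pair satisfies the hypotheses of Lemma \ref{sturm}. This gives (a), (b) and (c) when $\tau_0$ is small.

For (d), translate $p$ and $q$ by the same integer so that $\frac\pi3\le\theta(p)<\frac{7\pi}3$. If $\theta(q)>\frac{2\pi}3$, we are done. Otherwise (a) and (b) give $\theta(p)-\theta(q)<\pi+0.3$.
\end{proof}

\section{A priori control on the position of the tip}\label{tip}

\begin{lemma}\label{tiplemma}
For each $t\in I$ the curve $\gamma_t$ has at most one tip. If it has one, then so do all earlier curves. The abscissa $\xi(t)$ of the tip is smooth and increasing, and $\xi(t)>-\ell$. The tip persists for as long as $\xi<2$.

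Up to the line $x=2$, the arc following the tip is a graph $y=u_+(x,t)$ over $[\xi(t),2]$, and the arc preceding it is a graph $y=u_-(x,t)$. As $x\downarrow\xi(t)$, we have $\partial_xu_\pm\to\pm\infty$.
\end{lemma}

\begin{proof}
At a tip, \eqref{F} and \eqref{kF} give $\kappa\le-\frac14$. Hence $\theta_s<0$ and $H<0$ there. By the implicit function theorem, each tip lies on a locally unique smooth curve of solutions of $\theta\in\frac\pi2+2\pi\Z$. Since $x_s=0$ along this curve, its abscissa satisfies
\[
\xi'=e^{-f}(h-H)>0 .
\]
So a tip remains a tip when it is followed backwards in time, and it can be followed back to $t=0$. Two different tips cannot merge. The assertions in the first paragraph now follow from (A3).

Choose the lift of the tip at which $\theta=\frac\pi2$. Just after the tip we have $\theta<\frac\pi2$, and $x$ increases for as long as $|\theta|<\frac\pi2$. By Proposition \ref{angle} (a), $\theta$ does not reach $-\frac\pi2$. It cannot return to $\frac\pi2$ while $x\le2$, since that would give a second tip. Thus the following arc is a graph up to $x=2$. The preceding arc is treated in the same way, using Proposition \ref{angle} (b).
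\end{proof}

The next estimate says that the tip cannot be near the neck once the forcing has had time to close it.

\begin{prop}\label{trap}
If $t\in I$ and $\gamma_t$ has a tip with $\xi(t)\le1$, then
\begin{equation}\label{dagger}
\tau(t)<8w+4a\,\xi(t)^2 .
\end{equation}
In particular, $\xi(t)\le\ell$ implies $\tau(t)<\tau_0$.
\end{prop}

\begin{proof}
Fix a smooth function $\psi\ge ax^2$ on $[-1,2]$, with $\psi=ax^2$ for $x\le\frac32$ and $\psi(2)\ge12$. Fix a smooth non-decreasing function $\chi$ with $\chi=-\frac14$ for $x\le1$ and $\chi=C_2$ for $x\ge\frac32$. The large constant $C_2$ will depend only on $\psi$. Set
\[
b(x,t)=2w+\psi(x)+\tau(t)\chi(x).
\]
We claim that $u_+<b$ on $[\xi(t),2]$. This holds at $t=0$ by (A3). Suppose that equality occurs for a first time, at a point $x_1$. Then $x_1\ne2$, because $b(2,t)>11$. Also $x_1\ne\xi$, because $u_+\le b$ and $\partial_xu_+\to+\infty$ at the tip. Hence at this point
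\[
\partial_xu_+=b_x,\qquad\partial_x^2u_+\le b_{xx},\qquad\partial_tu_+\ge b_t=\chi h .
\]
The normal points downwards along the graph of $u_+$. If $x_1\le\frac32$, then $|b_x|\le1$ and $b_{xx}\le3a$ for small $\tau_0$, and Lemma \ref{evol} (e) gives
\[
\partial_tu_+\le e^{2\delta}(3a+2\delta)-e^{-\delta}h<-\tfrac14h\le\chi h .
\]
If $x_1\ge\frac32$, then $b_x=\psi'$ and $b_{xx}=\psi''$. The same formula bounds $\partial_tu_+$ by a constant depending only on $\psi$, and we choose $C_2h_0$ larger than this constant. Both cases are contradictory, which proves the claim.

In the same way, $u_->-b$. At the tip $u_+=u_-$, so $b(\xi(t),t)>0$. For $\xi(t)\le1$ this is \eqref{dagger}. Finally, if $\xi(t)\le\ell$ then $|\xi(t)|\le\ell$, and $8w+4a\ell^2\le\frac12\tau_0+4a\tau_0<\tau_0$.
\end{proof}

\begin{prop}\label{bad}
If $w$ is small enough, then no solution starting in a sufficiently small $C^2$-neighbourhood of $\gamma^{-\ell/2,w}$ survives.
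\end{prop}

\begin{proof}
Let $z_0=(-\ell/4,0)$ and $\rho=a\ell^2/100$. For $\sigma=-\ell/2$ we have $r\le\ell/8$. So over the interval $|x+\ell/4|\le\ell/8$ the slit is given by $|y|=w+ax^2\ge a\ell^2/64$. Hence all curves close to $\gamma^{-\ell/2,w}$ have Euclidean distance greater than $\rho$ from $z_0$, and satisfy
\begin{equation}\label{between}
\xi<-\ell/4,\qquad u_-(-\ell/4)<0<u_+(-\ell/4).
\end{equation}
By \eqref{box} and the maximum principle, $|\gamma-z_0|^2\ge\rho^2-C\tau$ on $I$. Since $\rho$ does not depend on $w$, we may assume that $8Cw<\rho^2$. Then the curves avoid $z_0$ while $\tau\le8w$.

During that time \eqref{between} persists. Indeed, neither $u_+(-\ell/4,t)$ nor $u_-(-\ell/4,t)$ can vanish, whereas the two would coincide if $\xi$ reached $-\ell/4$. Once $\tau\ge8w$, inequality \eqref{dagger} rules out $\xi=0$. Therefore the tip exists and satisfies $\xi<0$ throughout $I$. By Proposition \ref{trap}, $\tau<\tau_0$ throughout $I$.
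\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
Combine Lemma \ref{adm}, Proposition \ref{bad} and Corollary \ref{blow}.
\end{proof}

\section{Singularities before the loss of embeddedness}\label{contact}

\begin{lemma}\label{first}
Suppose that $t_1\in I$ is the first time at which $\gamma_t$ is not embedded. Then there are parameters $p<q$ with $\gamma(p,t_1)=\gamma(q,t_1)$ and $\theta(q,t_1)=\theta(p,t_1)-\pi$.
\end{lemma}

\begin{proof}
Let $z$ be a multiple point of $\gamma_{t_1}$. The finitely many sheets through $z$ are mutually tangent, since a transversal crossing would already have existed earlier. Near $z$, and for $t$ slightly less than $t_1$, they are disjoint graphs over their common tangent line. Rotate the coordinates so that this line is horizontal, and take two consecutive graphs $v_1<v_2$. The strip between them lies either inside or outside $\gamma_t$.

Suppose that it lies inside. Then $N$ points upwards on $v_2$ and downwards on $v_1$. At the contact point, $(v_2-v_1)_x=0$, $(v_2-v_1)_{xx}\ge0$ and $(v_2-v_1)_t\le0$. But Lemma \ref{evol} (e) gives $(v_2-v_1)_t\ge2e^{-f}h>0$, a contradiction.

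So the strip lies outside. Join the two sheets by a short vertical segment at the abscissa of $z$. This segment cuts off a bounded component from the exterior of $\gamma_t$. The boundary of that component consists of the segment and one arc of $\gamma_t$, and the component lies to the right of the arc. Its two corner angles tend to $\frac\pi2$ as $t\uparrow t_1$. By the theorem of turning tangents, the change of $\theta$ along the arc tends to $-2\pi+\frac\pi2+\frac\pi2=-\pi$.
\end{proof}

\begin{prop}[Stability of the first contact]\label{robust}
Suppose that $\gamma_t$ is not embedded for some $t\in I$. Then every solution whose initial curve is sufficiently $C^\infty$-close to $\gamma_0$ has a self-intersection at a time when $\tau<\tau_0$.
\end{prop}

\begin{proof}
Let $t_1$, $p$ and $q$ be as in Lemma \ref{first}, and let $x_1$ be the abscissa of the contact point. Translate $p$ and $q$ by an integer so that $\frac\pi3\le\theta(p)<\frac{7\pi}3$. If $\theta(q)>\frac{2\pi}3$, then $\theta(p)>\frac{5\pi}3$ and $\theta(q)<\frac{4\pi}3$, which contradicts Proposition \ref{angle} (c). Hence parts (a) and (b) of that proposition apply, and they give
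\begin{equation}\label{contactangle}
m(x_1)-\eta<\theta(q)<-m(x_1)+\eta .
\end{equation}
In particular $m(x_1)<\eta$. For small $\tau_0$ we have $\eta=C\ell^2<m(\ell)$, and so $x_1<\ell$.

By \eqref{contactangle}, $\theta(q)<\frac\pi2<\theta(p)$. Let $p'$ be the last parameter in $(p,q)$ at which $\theta=\frac\pi2$. By Proposition \ref{angle} (a) we have $|\theta|<\frac\pi2$ on $(p',q]$, so $x$ increases there. Thus $p'$ is a tip, and
\[
-\ell<\xi(t_1)<x_1<\ell .
\]
Proposition \ref{trap} now shows that $\tau(t_1)<\tau_0$.

Moreover, \eqref{contactangle} gives $|\theta(q)|=|\theta(p)-\pi|\le C\ell$. By \eqref{F} and \eqref{kF}, at both $p$ and $q$ we have
\[
H\le4a+C\ell+2\delta<h_0\le h .
\]
So both sheets move strictly in the direction of their normals. Near $(x_1,t_1)$, write the sheet through $q$ as $y=v_+(x,t)$ and the sheet through $p$ as $y=v_-(x,t)$. The normal points downwards on the first and upwards on the second. Hence $\partial_t(v_+-v_-)<0$ at $(x_1,t_1)$.

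It follows that there are times $t_-<t_1<t_+$, close to $t_1$ and with $\tau(t_+)<\tau_0$, such that
\[
(v_+-v_-)(x_1,t_-)>0>(v_+-v_-)(x_1,t_+).
\]
By Proposition \ref{standard} (a), these strict inequalities also hold for nearby solutions. By the intermediate value theorem, each of those solutions has a self-intersection at some time in $(t_-,t_+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(1)--(3)}]
The curves $\gamma^{1,w}$, $0\le w\le a$, form a compact family of smooth embedded curves. They have $h\ge\frac32h_0$, by the first step in the proof of Proposition \ref{upper}. So there is $t_*>0$, independent of $w$, such that their solutions are smooth and embedded, with $h\ge h_0$, on $[0,t_*]$. We require $\tau_0\le h_0t_*$, and then fix $w$ as in Proposition \ref{bad}.

Let $G$ be the set of $\sigma\in[-\ell/2,1]$ for which the solution starting at $\gamma^{\sigma,w}$ survives and is embedded for all $t\in I$. By Proposition \ref{standard} (a), $G$ is relatively open. We have $1\in G$ by the choice of $\tau_0$, and $-\ell/2\notin G$ by Proposition \ref{bad}. Hence there is a parameter $\sigma_*\in\overline G\setminus G$.

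Consider the solution starting at $\gamma^{\sigma_*,w}$, which satisfies \eqref{ltc} by Lemma \ref{adm}. If it failed to be embedded at some time in $I$, then by Proposition \ref{robust} a neighbourhood of $\sigma_*$ would be disjoint from $G$. So it is embedded throughout $I$. Since $\sigma_*\notin G$, it does not survive. By Corollary \ref{blow}, $I=[0,\cT)$, and (1)--(3) hold.
\end{proof}

\section{The blow-up profile}\label{profile}

The proof above applies to both situations of Section \ref{basic}. We now take $\alpha=0$ and identify the singularity of the solution just constructed. We use the classification theorem of Bourni, Langford and Tinaglia \cite{BLT}: the only convex ancient solutions of the planar curve shortening flow are stationary lines, shrinking circles, Angenent ovals and grim reapers.

\begin{proof}[Proof of Theorem \ref{main} {\rm(4)} and of Theorem \ref{high}]
The curves are embedded and enclose a fixed weighted area, so their lengths have a positive lower bound. By \eqref{kF}, $h$ is therefore bounded on $[0,\cT)$. Choose points $p_j$ and times $t_j\to\cT$ such that
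\[
Q_j:=|\kappa(p_j,t_j)|=\max_{\mathbb S^1\times[0,t_j]}|\kappa|\longrightarrow\infty .
\]
Rescale space by $Q_j$ and time by $Q_j^2$ around $(\gamma(p_j,t_j),t_j)$. The rescaled metrics converge to a flat metric. The rescaled forcing and drift tend to zero, and the rescaled lengths tend to infinity.

By Proposition \ref{standard} (b), a subsequence converges smoothly to a solution of the planar curve shortening flow on $(-\infty,0]$, consisting of complete immersed copies of $\R$. The limit has $|\kappa|\le1$, with equality at the base point. It also has $\kappa\le0$, because the original curvature is bounded above. By the strong maximum principle, $\kappa<0$ everywhere.

By Proposition \ref{angle} (d), each limit curve turns through a total angle $\Theta\le\frac{5\pi}3$. Suppose that $\Theta>\pi$. Rotate the curve so that its tangent angle ranges over the interval of length $\Theta$ centred at $\frac\pi2$. It then consists of two graphs $v_+$ and $v_-$ over a half-line $[x_0,\infty)$. The difference $v_+-v_-$ is positive just to the right of $x_0$, and its slope tends to $-2\tan\frac{\Theta-\pi}2<0$. So it changes sign. The approximating curves would then intersect themselves, which they do not.

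Hence $\Theta\le\pi$, and the limit is a non-compact, strictly convex ancient solution. By \cite{BLT}, it is a grim reaper. If $(\cT-t)\kappa^2$ were bounded, then $|t|\kappa^2$ would be bounded on the limit, and this is false for the grim reaper. This proves Theorem \ref{main} (4).

For hypersurfaces of revolution, the distance to the axis is at least $R-11$, so it tends to infinity after rescaling. The rescaled hypersurfaces therefore converge to the product of the grim reaper with $\R^{n-1}$. Since the profile curves are embedded on $[0,\cT)$ and their curvature blows up at $\cT<\infty$, Theorem \ref{high} follows.
\end{proof}

\end{document}
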